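\documentclass[12pt,twoside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Ss}{\mathbf{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\title[Almost CMC surfaces via the distance function]{Rigidity for $L^2$-almost CMC surfaces via the distance function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bi and Zhou that a closed surface in $\RR^3$ with $L^2$-almost constant mean curvature and Willmore energy uniformly below $8\pi$ is a sphere, close to the round one in the $W^{2,2}$ and bi-Lipschitz sense. Both the energy and the topology are read off from the distance function, and no regularity or compactness theory for surfaces is needed for this. One more computation gives the linear rate.
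\end{abstract}

\maketitle

\section{Introduction}

By Alexandrov's theorem, a closed connected embedded surface in $\RR^3$ with constant mean curvature (CMC) is a round sphere. If the mean curvature is only almost constant, the surface may instead resemble several equal spheres joined by thin necks \cite{CM,DMMN}. Each of these spheres contributes $16\pi$ to $\int H^2$. The main theorem of Bi and Zhou \cite[Theorem 1.2]{BZ22} shows that below the energy of two spheres, rigidity holds in a strong form.

\begin{theorem}[\textbf{Bi-Lipschitz rigidity}]\label{main}
There is a function $\Psi$ with $\lim_{\varepsilon\to0}\Psi(\varepsilon)=0$, and for each $\alpha\in(0,\frac12)$ there is $\varepsilon_0(\alpha)>0$, with the following property. Let $F:\Sigma\to\RR^3$ be a smooth immersion of a closed surface, with scalar mean curvature $H$ of average $\bar H$. Suppose that
\begin{align}\label{hyp}
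\int_\Sigma|H-\bar H|^2d\mu\le\varepsilon\le\varepsilon_0(\alpha)
\quad\text{and}\quad
\int_\Sigma H^2d\mu\le32\pi(1-\alpha).
\end{align}
Then $\Sigma$ is diffeomorphic to $\Ss^2$ and $F$ is an embedding. If the area is scaled to $4\pi$, then a translate of $F(\Sigma)$ has a conformal parametrization $\bar F:\Ss^2\to\RR^3$, with $d\bar F\otimes d\bar F=e^{2u}g_{\Ss^2}$, such that
\begin{align*}
\|\bar F-id_{\Ss^2}\|_{W^{2,2}}+\|u\|_{L^\infty}\le\Psi(\varepsilon).
\end{align*}
\end{theorem}

The difficulty is to show that $\Sigma$ has genus zero and that $\int H^2$ is close to $16\pi$. The hypothesis is scale invariant, so handles must be excluded at every scale. Once these two facts are known, the trace free second fundamental form $A^\circ$ is small in $L^2$ by Gauss--Bonnet. The parametrization then comes, here as in \cite{BZ22}, from the standard estimate for nearly umbilical spheres \cite{DLM05,DLM06} (see also \cite[Theorem 1.2]{LS}).

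\begin{theorem}[\textbf{De Lellis--M\"uller}]\label{DLM}
There are absolute constants $\eta_0,C_0>0$ with the following property. If $\Sigma\subset\RR^3$ is a smoothly embedded sphere of area $4\pi$ with $\|A^\circ\|^2_{L^2}\le\eta_0$, then a translate of $\Sigma$ has a conformal parametrization $\bar F:\Ss^2\to\RR^3$, with $d\bar F\otimes d\bar F=e^{2u}g_{\Ss^2}$, such that
\begin{align*}
\|\bar F-id_{\Ss^2}\|_{W^{2,2}}+\|u\|_{L^\infty}\le C_0\|A^\circ\|_{L^2}.
\end{align*}
\end{theorem}

We know of two earlier ways to reach this point. In \cite{BZ22}, a critical Allard type estimate is proved by blow-up, using the compactness theory of \cite{SZ} and the flatness of complete minimal surfaces with density less than two at infinity \cite{KLS}. Isothermal charts are then glued into a limit surface, which is shown to be smooth and embedded, and Alexandrov's theorem is applied to it. Alternatively, one can obtain the energy from the quantitative Alexandrov theorem of Julin and Niinikoski \cite{JN}, and then the genus from the solution of the Willmore conjecture \cite{MN}; compare \cite{JMOS}, where the spherical topology is obtained under a perimeter bound. The later paper \cite{BZ26} improves $\Psi$, but takes Theorem \ref{main} as an input.

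The proof below uses only Theorem \ref{DLM} and textbook facts. It rests on two observations about the distance $d$ to $\Sigma$ in the enclosed domain $\Omega$. Scale so that $\bar H=2$.
\begin{enumerate}
\item The function $v=\frac12(1-d)^2$ almost solves $\Delta v=3$, by one integration by parts along the normals. A uniform limit of such functions solves $\Delta v=3$ and $|\nabla v|^2=2v$, so its Hessian is the identity. This determines the energy.
\item In Simon's monotonicity identity the remainder is then small for centers on $\Sigma$, and large for centers off $\Sigma$. A critical point of $d$ is an average of its nearest points on $\Sigma$, and averaging the remainders shows that it cannot be near $\Sigma$. Hence $\Omega$ deforms into a ball. This determines the topology.
\end{enumerate}
The only compactness used is the Arzel\`a--Ascoli theorem for $1$-Lipschitz functions. The local estimate \cite[Theorem 1.1]{BZ22} is not needed, and we do not reprove it. The same identity also leads quickly to the rate found in \cite[Theorem 1.2]{BZ26} by linearization around the sphere (where the volume is normalized instead of the area).

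\begin{theorem}[\textbf{Linear rate}]\label{linear}
In Theorem \ref{main} one can take $\Psi(\varepsilon)=C\sqrt\varepsilon$, with an absolute constant $C$.
\end{theorem}

Several ideas are borrowed. The closest work to (1) is \cite{JN}: our Proposition \ref{energy} is a qualitative special case of their theorem, and like them we start from Minkowski's formula and the normal coordinates of Montiel and Ros \cite{MR}. The equation for $v$ replaces their analysis of parallel sets, Minkowski sums and density bounds. Passing from equality in a Laplacian comparison to a Hessian identity by Bochner's formula is familiar from Ricci geometry \cite{CC}, and limit balls are detected through the Hessian of the torsion potential in \cite{CM}. In (2), the identity is Simon's \cite{Si}, and critical points of distance functions and the associated deformation are due to Grove and Shiohama \cite{GS}. We have not seen the estimate that links them, Lemma \ref{no critical}, elsewhere.

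Section \ref{sec:identity} contains the monotonicity identity and a normalization. Observations (1) and (2) are carried out in sections \ref{sec:energy} and \ref{sec:topology}, which completes the proof of Theorem \ref{main}. Section \ref{sec:linear} is needed only for Theorem \ref{linear}.

Our notation is as follows.
\begin{align*}
\nu&=\text{the unit normal, pointing outward when }\Sigma=\partial\Omega,\\
k_1,k_2&=\text{the eigenvalues of }d\nu,\qquad H=k_1+k_2,\qquad K=k_1k_2,\\
|\Sigma|,\,|\Omega|&=\text{area and volume},\qquad \|\cdot\|=\text{the norm of }L^2(\Sigma,\mu),\\
W&=\tfrac14\|H\|^2,\qquad \delta=\|H-\bar H\|.
\end{align*}
The numbers $W$ and $\delta$ are unchanged by scaling and by reversing $\nu$. The letter $C$ denotes constants depending only on $\alpha$.

\section{The monotonicity identity and a normalization}\label{sec:identity}

In this section we draw some consequences from the first variation formula
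\begin{align}\label{first variation}
\int_\Sigma\Div_\Sigma X\,d\mu=\int_\Sigma H\langle X,\nu\rangle\,d\mu .
\end{align}
Write $x$ for the position vector of a closed immersed surface $F:\Sigma\to\RR^3$. For $p\in\RR^3$ let $\theta(p)=\sharp F^{-1}(p)$, and define two functions on $\Sigma\setminus F^{-1}(p)$ by
\begin{align*}
\kappa_p=\frac{2\langle x-p,\nu\rangle}{|x-p|^2},\qquad e_p=\kappa_p-\frac H2 .
\end{align*}
They are bounded because $F$ is a smooth immersion.

\begin{lemma}[\textbf{Simon's identity} \cite{Si}]\label{Simon}
For every $p\in\RR^3$,
\begin{align}\label{identity}
\int_\Sigma\kappa_p(H-\kappa_p)\,d\mu=4\pi\theta(p),
\qquad\text{that is,}\qquad
\|e_p\|^2=W-4\pi\theta(p).
\end{align}
\end{lemma}

\begin{proof}
Use the Lipschitz field $X=(x-p)/\max\{|x-p|,\sigma\}^2$ in \eqref{first variation}. Where $|x-p|>\sigma$ we have $\Div_\Sigma X=\frac12\kappa_p^2$ and $\langle X,\nu\rangle=\frac12\kappa_p$. The rest of $\Sigma$ has area $\pi\theta(p)\sigma^2+o(\sigma^2)$, and there $\Div_\Sigma X=2\sigma^{-2}$ and $|X|\le\sigma^{-1}$. Let $\sigma\to0$.
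\end{proof}

In particular $W\ge4\pi\theta(p)$, which is the Li--Yau inequality \cite{LY}, and each component of $\Sigma$ contributes at least $4\pi$ to $W$. So a surface with $W<8\pi$ is connected and embedded, and we identify it with the boundary of a bounded domain $\Omega$. If also $\delta\le1$, then $\bar H^2|\Sigma|=4W-\delta^2>0$, and we can scale so that $|\bar H|=2$. It therefore suffices to study the following class.

\begin{definition}
A smooth closed connected surface $\Sigma=\partial\Omega\subset\RR^3$ is \textbf{$\alpha$-normalized} if $W\le8\pi(1-\alpha)$, $\delta\le\frac\alpha2$ and $|\bar H|=2$.
\end{definition}

\begin{lemma}\label{bounds}
An $\alpha$-normalized surface has $\bar H=2$ and satisfies
\begin{align*}
|\Sigma|=W-\frac{\delta^2}4,\qquad
\int_\Sigma|H|\,d\mu\le2W,\qquad
D:=\diam\Sigma\le\frac8\alpha,\qquad
\big|3|\Omega|-|\Sigma|\big|\le C\delta .
\end{align*}
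\end{lemma}

\begin{proof}
The first formula is $\bar H^2|\Sigma|=4W-\delta^2$, and the second follows by Cauchy--Schwarz. Choose $p,q\in\Sigma$ with $|p-q|=D$. We have $\kappa_p(H-\kappa_p)\le\min\{\frac14H^2,\,2|H|/|x-p|\}$, and likewise for $q$. Every $x$ is at distance at least $D/2$ from $p$ or from $q$. Adding \eqref{identity} for $p$ and $q$ therefore gives
\begin{align*}
8\pi\le\int_\Sigma\Big(\frac{H^2}4+\frac{4|H|}D\Big)d\mu\le W+\frac{8W}D ,
\end{align*}
so $D\le8/\alpha$. Finally, \eqref{first variation} with $X=x-p$ and the divergence theorem in $\Omega$ give
\begin{align*}
\big|2|\Sigma|-3\bar H|\Omega|\big|=\Big|\int_\Sigma(H-\bar H)\langle x-p,\nu\rangle\,d\mu\Big|\le D\delta|\Sigma|^{\frac12}.
\end{align*}
Since $D\delta\le4$ and $|\Sigma|\ge4\pi-1>4$, this excludes $\bar H=-2$. It then gives the last estimate.
\end{proof}

\section{Energy rigidity: an equation for the distance function}\label{sec:energy}

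In this section we show that $W$ is close to $4\pi$ when $\delta$ is small. Let $\Sigma=\partial\Omega$ be $\alpha$-normalized, and define on $\RR^3$
\begin{align*}
d=\dist(\cdot,\RR^3\setminus\Omega),\qquad v=\tfrac12(1-d)^2 .
\end{align*}

We first recall normal coordinates. For $x\in\Sigma$, the numbers $t\ge0$ with $d(x-t\nu(x))=t$ form an interval $[0,c(x)]$, where $c\le D$ is upper semicontinuous. For such $t$ the ball $B_t(x-t\nu)$ lies in $\Omega$, so $tk_1,tk_2\le1$. Hence the Jacobian $J=(1-tk_1)(1-tk_2)=1-tH+t^2K$ of the map $(x,t)\mapsto x-t\nu$ satisfies
\begin{align}\label{jacobian}
0\le J\le\Big(1-\frac{tH}2\Big)^2\quad\text{and}\quad 1-\frac{tH}2\ge0\qquad\text{for }0\le t\le c(x).
\end{align}
This map sends $\{0<t\le c(x)\}$ onto $\Omega$. It is injective on $\{0<t<c(x)\}$, because there $x$ is the only point of $\Sigma$ nearest to $x-t\nu$. The graph of $c$ is a null set, so the area formula gives
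\begin{align}\label{coordinates}
\int_\Omega f\,dy=\int_\Sigma\int_0^{c(x)}f(x-t\nu)\,J\,dt\,d\mu(x).
\end{align}

\begin{lemma}[\textbf{Approximate Poisson equation}]\label{Poisson}
For every $\varphi\in C_c^\infty(\Omega)$,
\begin{align*}
\Big|\int_\Omega(v\Delta\varphi-3\varphi)\,dy\Big|\le C\delta\sup|\varphi| .
\end{align*}
\end{lemma}

\begin{proof}
For $\psi\in C^\infty(\RR^3)$ put
\begin{align*}
L(\psi)=\int_\Omega\big(\langle\nabla v,\nabla\psi\rangle+3\psi\big)dy-\int_\Sigma\psi\,d\mu .
\end{align*}
We claim that $L(\psi)\le C\delta$ whenever $0\le\psi\le2$. In the coordinates \eqref{coordinates} we have $\nabla v=(1-t)\nu(x)$ almost everywhere, so $\langle\nabla v,\nabla\psi\rangle=(t-1)\partial_t\psi$. Integrate by parts in $t$. The boundary term at $t=0$ cancels $\int_\Sigma\psi\,d\mu$, and we get
\begin{align*}
L(\psi)=\int_\Sigma\Big(\big[(t-1)J\psi\big]_{t=c}+\int_0^c\big(2J+(1-t)\partial_tJ\big)\psi\,dt\Big)d\mu .
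\end{align*}
The term at $t=c$ is nonpositive if $c\le1$. If $c>1$, then $0\le1-\frac{cH}2\le c(1-\frac H2)$, so by \eqref{jacobian} this term is at most $D^3(H-2)^2$. For the other term, $K\le\frac14H^2$ gives
\begin{align*}
2J+(1-t)\partial_tJ=2-H-tH+2tK\le(2-H)\Big(1-\frac{tH}2\Big)\le|H-2|\,(1+D|H|).
\end{align*}
The claim now follows from Cauchy--Schwarz and Lemma \ref{bounds}.

By the same lemma, $L(1)=3|\Omega|-|\Sigma|\ge-C\delta$. So for $\varphi\in C_c^\infty(\Omega)$ with $|\varphi|\le1$,
\begin{align*}
\pm\int_\Omega(3\varphi-v\Delta\varphi)\,dy=\pm L(\varphi)=L(1\pm\varphi)-L(1)\le C\delta ,
\end{align*}
which proves the lemma.
\end{proof}

\begin{proposition}[\textbf{Energy rigidity}]\label{energy}
Let $\Sigma_i=\partial\Omega_i$ be $\alpha$-normalized surfaces with $\delta_i\to0$. After translating and passing to a subsequence,
\begin{align*}
W_i\to4\pi\qquad\text{and}\qquad d_i(y)\to(1-|y|)_+\ \text{ uniformly on }\RR^3 .
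\end{align*}
\end{proposition}

\begin{proof}
Step 1. The limit is a union of unit balls.

By the diameter bound we may assume that all $\Omega_i$ lie in a fixed ball, and that the $1$-Lipschitz functions $d_i$ converge uniformly to a function $d$. Let $U=\{d>0\}$, a bounded open set. For each $y$ there are points $p_i$ with $d_i(p_i)=0$ and $|y-p_i|=d_i(y)$. A limit point $p$ of these satisfies $p\notin U$ and $|y-p|=d(y)$. As $d$ is $1$-Lipschitz, it follows that $d=\dist(\cdot,\RR^3\setminus U)$. Thus $|\nabla d|=1$ almost everywhere in $U$, and $v=\frac12(1-d)^2$ satisfies $|\nabla v|^2=2v$ almost everywhere in $U$.

Each compact subset of $U$ lies in $\Omega_i$ for large $i$. So Lemma \ref{Poisson} gives $\Delta v=3$ in $U$ in the sense of distributions, and $v$ is smooth in $U$ by Weyl's lemma. Taking the Laplacian of $|\nabla v|^2=2v$ gives $|\nabla^2v|^2=3$. Therefore
\begin{align*}
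|\nabla^2v-I|^2=|\nabla^2v|^2-2\Delta v+3=0 .
\end{align*}
On a component $U'$ of $U$ we thus have $\nabla v=y-a$ for some $a\in\RR^3$, and $v=\frac12|\nabla v|^2=\frac12|y-a|^2$. Since $v=\frac12$ on $\partial U'$, the bounded open set $U'$ has its boundary in $\partial B_1(a)$. Hence $U'=B_1(a)$. So $U$ is a disjoint union of $N\ge0$ open unit balls.

Step 2. There is exactly one ball.

Fix $t\in(0,1)$. For large $i$,
\begin{align*}
\{d>t\}\subset\Omega_i\subset U\cup\{0<d_i\le t\}.
\end{align*}
By \eqref{jacobian} and \eqref{coordinates}, $|\{0<d_i\le t\}|\le t\int_{\Sigma_i}(1+|H_i|)^2d\mu_i\le Ct$. Letting $i\to\infty$ and then $t\to0$ shows that $|\Omega_i|\to|U|$. By Lemma \ref{bounds},
\begin{align*}
\lim_{i\to\infty}W_i=\lim_{i\to\infty}|\Sigma_i|=3|U|=4\pi N .
\end{align*}
Since $4\pi\le W_i\le8\pi(1-\alpha)$, we get $N=1$. After a translation, $U=B_1(0)$ and $d=(1-|y|)_+$.
\end{proof}

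\section{Topological rigidity: critical points of the distance function}\label{sec:topology}

Uniform convergence of $d_i$ does not by itself rule out small handles. To do so we look at critical points in the sense of \cite{GS}.

\begin{definition}
For $z\in\Omega$ let $\Pi(z)=\{p\in\Sigma:|z-p|=d(z)\}$. The point $z$ is \textbf{critical} if it lies in the convex hull of $\Pi(z)$.
\end{definition}

\begin{lemma}[\textbf{No critical points near the surface}]\label{no critical}
Let $\Sigma$ be $\alpha$-normalized, with $4\sqrt{W-4\pi}+\frac\delta2<\sqrt\pi$. Then every critical point $z$ has $d(z)>\frac18$.
\end{lemma}

\begin{proof}
Translate so that $z=0$, and let $r=d(0)>0$. There are finitely many $p_j\in\Sigma$ and $\lambda_j\ge0$ with $|p_j|=r$, $\sum\lambda_j=1$ and $\sum\lambda_jp_j=0$. By definition,
\begin{align}\label{quadratic}
|x-p|^2e_p=2\langle x-p,\nu\rangle-\frac H2|x-p|^2 .
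\end{align}
Average this over $p=p_j$. Since $\sum\lambda_j|x-p_j|^2=|x|^2+r^2$, we obtain
\begin{align*}
|x|^2e_0=\sum_j\lambda_j|x-p_j|^2e_{p_j}+\frac H2r^2 .
\end{align*}
On $\Sigma$ we have $r\le|x|$, and hence $|x-p_j|\le2|x|$. Therefore
\begin{align}\label{pointwise}
|e_0|\le4\sum_j\lambda_j|e_{p_j}|+\frac{|H-2|}2+\Big(\frac r{|x|}\Big)^{\frac12}.
\end{align}
The unit field $X=x/|x|$ has $\Div_\Sigma X\ge1/|x|$, so \eqref{first variation} gives $\int_\Sigma|x|^{-1}d\mu\le\int_\Sigma|H|\,d\mu\le2W$. By Lemma \ref{Simon}, $\|e_0\|^2=W$, whereas $\|e_{p_j}\|^2=W-4\pi$. Taking $L^2$ norms in \eqref{pointwise}, we find
\begin{align*}
\sqrt W\le4\sqrt{W-4\pi}+\frac\delta2+\sqrt{2rW}<\sqrt\pi+\sqrt{2rW}.
\end{align*}
As $\sqrt\pi\le\frac12\sqrt W$, this forces $r>\frac18$.
\end{proof}

\begin{proposition}[\textbf{Topological rigidity}]\label{topology}
There is $\delta_0(\alpha)>0$ such that every $\alpha$-normalized surface $\Sigma=\partial\Omega$ with $\delta\le\delta_0$ is diffeomorphic to $\Ss^2$, and $\Omega$ contains a ball of radius $\frac{15}{16}$.
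\end{proposition}

\begin{proof}
By Proposition \ref{energy} and an argument by contradiction, we can choose $\delta_0$ so that Lemma \ref{no critical} applies and, after a translation, $|d(y)-(1-|y|)_+|<\frac1{16}$ for all $y$. Then
\begin{align}\label{core}
\{d\ge\tfrac18\}\subset B_{15/16}(0)\subset\Omega .
\end{align}

Let $S\subset\Omega$ be compact. Choose $\tau\in(0,\frac18)$ with $d>\tau$ on $S$. The compact set $T=\{\tau\le d\le\frac18\}$ contains no critical point. For $z\in T$, separating $z$ from the convex hull of $\Pi(z)$ gives a vector $w$ with
\begin{align}\label{direction}
\langle w,z-p\rangle>|z-p|\qquad\text{for all }p\in\Pi(z).
\end{align}
Limits of nearest points are nearest points, so the same $w$ works in a neighborhood of $z$. Condition \eqref{direction} is convex in $w$. A partition of unity therefore gives a field $Y\in C_c^\infty(\Omega,\RR^3)$ such that $w=Y(z)$ satisfies \eqref{direction} at every $z\in T$. Along a flow line of $Y$, the right derivative of $d$ at a point $z\in T$ is
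\begin{align*}
\min_{p\in\Pi(z)}\frac{\langle Y(z),z-p\rangle}{|z-p|}>1 .
\end{align*}
So the flow carries $S$ into $\{d\ge\frac18\}$ by time one. By \eqref{core}, $S$ can then be contracted to a point inside $\Omega$.

Since $S$ was arbitrary, $\Omega$ has the homology of a point, and so does the compact manifold $\overline\Omega$. The double of $\overline\Omega$ is a closed $3$-manifold, so its Euler characteristic $2\chi(\overline\Omega)-\chi(\Sigma)$ vanishes. Thus $\chi(\Sigma)=2$, and the connected surface $\Sigma$ is a sphere.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $\omega_\alpha(\varepsilon)$ be the supremum of $W-4\pi$ over all $\alpha$-normalized surfaces with $\delta^2\le\varepsilon$. By Proposition \ref{energy}, $\omega_\alpha(\varepsilon)\to0$ as $\varepsilon\to0$. Choose $\varepsilon_0>0$ with
\begin{align*}
\sqrt{\varepsilon_0}\le\min\{\tfrac\alpha2,\tfrac18,\delta_0(\alpha)\}
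\qquad\text{and}\qquad
\omega_\alpha(\varepsilon_0)\le\min\{2\pi,\tfrac12\eta_0\}.
\end{align*}
By section \ref{sec:identity}, a surface satisfying \eqref{hyp} is embedded and, after scaling, $\alpha$-normalized. It is a sphere by Proposition \ref{topology}. Hence Gauss--Bonnet gives
\begin{align}\label{GB}
\|A^\circ\|^2=\int_\Sigma\Big(\frac{H^2}2-2K\Big)d\mu=2(W-4\pi)\le\eta_0 .
\end{align}
Since $W\le6\pi$ and $\delta\le\frac18$, the surface is also $\frac14$-normalized, so $\|A^\circ\|^2\le2\omega_{1/4}(\varepsilon)$. The norm $\|A^\circ\|$ is scale invariant. We rescale to area $4\pi$ and apply Theorem \ref{DLM}, which gives the conclusion with $\Psi(\varepsilon)=C_0\sqrt{2\omega_{1/4}(\varepsilon)}$.
\end{proof}

\section{The linear rate}\label{sec:linear}

For a unit sphere, the classical parallel surface $G=x-\nu$ is a single point. In general we compare its area with the volume it encloses. We use the isoperimetric inequality for maps \cite{Ra}: every smooth $G:\Ss^2\to\RR^3$, immersed or not, satisfies
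\begin{align}\label{isoperimetric}
36\pi\mathcal V^2\le\mathcal A^3,\qquad\text{where}\quad
\mathcal V=\frac13\int\langle G,\partial_1G\times\partial_2G\rangle,\quad
\mathcal A=\int|\partial_1G\times\partial_2G| ,
\end{align}
the integrals being computed in oriented local coordinates.

\begin{proof}[\textbf{Proof of Theorem \ref{linear}}]
By section \ref{sec:topology}, after scaling $\Sigma$ is a $\frac14$-normalized sphere and $\Omega$ contains a ball $B$ of radius $\frac12$. In particular the constants below are absolute. Put $E=W-4\pi\le2\pi$. By \eqref{GB} and Theorem \ref{DLM}, it suffices to prove $E\le C\delta^2$.

Step 1. The map $G=x-\nu$ is almost constant.

We can rewrite \eqref{quadratic} as $1-|G-p|^2=|x-p|^2\big(e_p+\frac12(H-2)\big)$. By Lemma \ref{Simon},
\begin{align*}
\big\|1-|G-p|^2\big\|\le D^2\big(\sqrt E+\delta\big)\qquad\text{for all }p\in\Sigma .
\end{align*}
A line through the center of $B$ meets $\Sigma$ in two points $p,q$ with $|p-q|\ge1$, and
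\begin{align*}
|G-q|^2-|G-p|^2=2\big\langle G-\tfrac{p+q}2,\,p-q\big\rangle .
\end{align*}
So the component of $G$ along this line is within $C(\sqrt E+\delta)$ of a constant in $L^2$. Using three orthogonal lines and translating $\Sigma$, we get $\|G\|\le C(\sqrt E+\delta)$.

Step 2. The area and volume of $G$.

The vector area element of $G$ is $(1-H+K)\nu\,d\mu$, and $1-H+K=(1-\frac H2)^2-(\frac14H^2-K)$. Both terms in this difference are nonnegative, so $\mathcal A\le\frac14\delta^2+E\le\frac94\pi$. By \eqref{isoperimetric},
\begin{align*}
3|\mathcal V|\le\frac{\mathcal A^{3/2}}{2\sqrt\pi}\le\frac34\Big(E+\frac{\delta^2}4\Big).
\end{align*}
Let $s=\langle G,\nu\rangle=\langle x,\nu\rangle-1$. Minkowski's formulas $\int H\langle x,\nu\rangle=2|\Sigma|$ and $\int K\langle x,\nu\rangle=\frac12\int H$, together with $\bar H=2$ and $\int K=4\pi$, give $\int Hs=0$ and $\int Ks=|\Sigma|-4\pi=E-\frac14\delta^2$. Hence
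\begin{align*}
3\mathcal V=\int_\Sigma s\,(1-H+K)\,d\mu=E-\frac{\delta^2}4-\frac12\int_\Sigma(H-2)s\,d\mu .
\end{align*}
Since $|s|\le|G|$, the last two displays and Step 1 yield $\frac14E\le C\delta(\sqrt E+\delta)$. Therefore $E\le C\delta^2$.
\end{proof}

\begin{thebibliography}{DMMN18}

\bibitem[BZ22]{BZ22} Y. Bi and J. Zhou, \emph{Bi-Lipschitz rigidity for $L^2$-almost CMC surfaces}, arXiv:2212.02946.

\bibitem[BZ26]{BZ26} Y. Bi and J. Zhou, \emph{Linear quantitative rigidity for almost-CMC surfaces}, arXiv:2601.09457.

\bibitem[CC96]{CC} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. \textbf{144} (1996), 189--237.

\bibitem[CM17]{CM} G. Ciraolo and F. Maggi, \emph{On the shape of compact hypersurfaces with almost constant mean curvature}, Comm. Pure Appl. Math. \textbf{70} (2017), 665--716.

\bibitem[DLM05]{DLM05} C. De Lellis and S. M\"uller, \emph{Optimal rigidity estimates for nearly umbilical surfaces}, J. Differential Geom. \textbf{69} (2005), 75--110.

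\bibitem[DLM06]{DLM06} C. De Lellis and S. M\"uller, \emph{A $C^0$ estimate for nearly umbilical surfaces}, Calc. Var. Partial Differential Equations \textbf{26} (2006), 283--296.

\bibitem[DMMN18]{DMMN} M. G. Delgadino, F. Maggi, C. Mihaila and R. Neumayer, \emph{Bubbling with $L^2$-almost constant mean curvature and an Alexandrov-type theorem for crystals}, Arch. Ration. Mech. Anal. \textbf{230} (2018), 1131--1177.

\bibitem[GS77]{GS} K. Grove and K. Shiohama, \emph{A generalized sphere theorem}, Ann. of Math. \textbf{106} (1977), 201--211.

\bibitem[JMOS24]{JMOS} V. Julin, M. Morini, F. Oronzio and E. Spadaro, \emph{A sharp quantitative Alexandrov inequality and applications to volume preserving geometric flows in 3D}, arXiv:2406.17691.

\bibitem[JN23]{JN} V. Julin and J. Niinikoski, \emph{Quantitative Alexandrov theorem and asymptotic behavior of the volume preserving mean curvature flow}, Anal. PDE \textbf{16} (2023), 679--710; arXiv:2005.13800.

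\bibitem[KLS10]{KLS} E. Kuwert, Y. Li and R. Sch\"atzle, \emph{The large genus limit of the infimum of the Willmore energy}, Amer. J. Math. \textbf{132} (2010), 37--51.

\bibitem[LS14]{LS} T. Lamm and R. Sch\"atzle, \emph{Optimal rigidity estimates for nearly umbilical surfaces in arbitrary codimension}, Geom. Funct. Anal. \textbf{24} (2014), 2029--2062.

\bibitem[LY82]{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\bibitem[MN14]{MN} F. C. Marques and A. Neves, \emph{Min-max theory and the Willmore conjecture}, Ann. of Math. \textbf{179} (2014), 683--782.

\bibitem[MR91]{MR} S. Montiel and A. Ros, \emph{Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures}, in: Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. \textbf{52}, Longman, 1991, 279--296.

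\bibitem[Ra47]{Ra} T. Rad\'o, \emph{The isoperimetric inequality and the Lebesgue definition of surface area}, Trans. Amer. Math. Soc. \textbf{61} (1947), 530--555.

\bibitem[Si93]{Si} L. Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. \textbf{1} (1993), 281--326.

\bibitem[SZ21]{SZ} J. Sun and J. Zhou, \emph{Compactness of surfaces in $\RR^n$ with small total curvature}, J. Geom. Anal. \textbf{31} (2021).

\end{thebibliography}

\end{document}
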